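\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\oo}{\mathfrak o}
\newcommand{\pp}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rad}{rad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Brandt modules of arbitrary orders]{Multiplicities of newforms in the
Brandt modules of arbitrary quaternion orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Basis problem, Brandt matrices, quaternion orders, root numbers}
\subjclass{11F11, 11F41, 11F70, 11R52}

\begin{abstract}
We give an explicit formula for the multiplicity of each newform in the space
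of modular forms attached to an arbitrary order of a totally definite
quaternion algebra over a totally real field. Earlier solutions of Eichler's
basis problem treat Bass orders. Here the order need not be Bass or
Gorenstein, and dyadic primes are allowed. The multiplicity is a product of
local factors. Each is expressed by the conductor of the newform, the local
root numbers of its quadratic twists, and the values of a ternary quadratic
form attached to the order. The proof uses the Godement--Jacquet functional
equation to turn a dimension into an average of traces of involutions. For odd
primes we evaluate the formula in closed form and show that occurrence is
equivalent to the representation of a number by the ternary form. We also give
numerical examples for non-Bass orders at $2$ and $3$.
\end{abstract}

\maketitle

\section{Introduction}

An order $\cO$ in a definite quaternion algebra gives a space of modular forms
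on its ideal classes, called the Brandt module. The Hecke operators act on it
by the Brandt matrices, whose generating series are quaternary theta series.
The basis problem for $\cO$ asks which newforms occur in this module and how
often. By Jacquet--Langlands \cite{JL}, this is a local question: given an
order $R$ in a quaternion algebra $B$ over a $p$-adic field, find the
dimension of the $R^\times$-fixed vectors in each irreducible representation
of $B^\times$.

The problem was solved by Eichler \cite{Eichler} for hereditary orders and by
Hijikata--Saito \cite{HS} for Eichler orders. The local statement for the
latter is Casselman's theorem \cite{Casselman}. Pizer \cite{Pizer} and
Hijikata--Pizer--Shemanske \cite{HPS} treated special orders, which need not
be maximal at the ramified primes. Martin \cite{Martin} reconsidered their
work by representation theory over totally real fields, and Cherukara
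\cite{Cherukara} gave further decompositions for Bass orders. Closely related
local results are the test vector theorems of Gross \cite{Gross},
Gross--Prasad \cite{GP} and Cai--Shu--Tian \cite{CST}.

These solutions concern Bass orders, that is, orders which locally contain the
ring of integers of a separable quadratic algebra. The fixed vectors can then
be studied by restriction to the corresponding torus. But most orders are not
Bass. For odd $p$, the orders over $\Z_p$ correspond to ternary forms
$\sum b_ip^{a_i}x_i^2$ with units $b_i$ and $0\le a_1\le a_2\le a_3$, and the
Bass orders are those with $a_1=0$ and $a_2\le1$. As far as we know, no
formula for the multiplicities has been given for a general order.

In this paper we give such a formula for every order and every residue
characteristic. It does not use the classification of supercuspidal
representations, so the exceptional dyadic ones need no separate treatment.
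The proof has two steps. First, $R^\times$ is the set of elements of unit norm
in $F+R$, where $F$ is the center, and the Fourier transform of the
characteristic function of $F+R$ is supported on elements of trace zero. So
the functional equation of Godement--Jacquet \cite{GJ} expresses the dimension
by character values at involutions of $B^\times/F^\times$. Second, these
values are sums of root numbers. The second step is a formal consequence of
theorems of Tunnell \cite{Tunnell}, Saito \cite{Saito} and Prasad
\cite{Prasad}, and we claim no novelty for it. We do not treat Brandt matrices
twisted by a general character of the unit group, which also appear in
\cite{HPS}.

The paper is organized as follows. The results are stated in section
\ref{main}. In section \ref{global}, we deduce the global statements from the
local ones. In section \ref{local}, we prove the local formula. In section
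\ref{odd}, we evaluate it for odd $p$. Section \ref{examples} contains
examples.

\section{Main Theorems}\label{main}

We begin with the local result. Let $F$ be a finite extension of $\Q_p$, with
ring of integers $\oo$, maximal ideal $\pp=\varpi\oo$, valuation $v$ and
residue field $\kappa$ of order $q$. Let $B$ be a quaternion algebra over $F$.
We put $\epsilon(B)=1$ if $B$ is split and $\epsilon(B)=-1$ otherwise.

For an $\oo$-order $R$ in $B$, we put
\[
R^\#=\{x\in B;\ \trd(xR)\subset\oo\},\qquad L=\{x\in R^\#;\ \trd x=0\}.
\]
Let $\pp^n$ be the reduced discriminant of $R$, so $[R^\#:R]=q^{2n}$. The form
$\varpi^n\nrd$ is $\oo$-valued on $R^\#$. We denote its restriction to $L$ by
$Q$. This is the usual ternary quadratic form of $R$, and it is primitive if
and only if $R$ is Gorenstein (\cite{Brzezinski}, \cite{Voight} Chapters 22
and 24). We give $L$ the Haar measure $dx$ of total volume $1$.

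The ring $R/\rad R$ is $M_2(\kappa)$, $\kappa\times\kappa$, the quadratic
extension $\kappa_2$ of $\kappa$, or $\kappa$. In the first two cases, $R$ is
an Eichler order in $M_2(F)$. The proportion $u(R)=\vol(R^\times)/\vol(R)$ of
units is, respectively,
\[
(1-q^{-1})(1-q^{-2}),\qquad(1-q^{-1})^2,\qquad1-q^{-2},\qquad1-q^{-1}.
\]

Let $\pi$ be an infinite dimensional irreducible admissible representation of
$GL_2(F)$ with trivial central character. Fix an additive character $\psi$ of
$F$ which is trivial on $\oo$ but not on $\pp^{-1}$. The conductor exponent
$c(\pi)$ and the root number $\epsilon(\pi)=\pm1$ are given by
\[
\epsilon(s,\pi,\psi)=\epsilon(\pi)\,q^{c(\pi)(1/2-s)}.
\]
For a local component of a newform, $\epsilon(\pi)$ is the Atkin--Lehner sign.
We denote by $\pi^B$ the corresponding representation of $B^\times$. It is
$\pi$ if $B$ is split. If $B$ is a division algebra, it is the
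Jacquet--Langlands transfer, understood to be $0$ when $\pi$ is a principal
series. The number to be calculated is
\[
m_R(\pi)=\dim(\pi^B)^{R^\times}.
\]
Let $X$ be the finite group of characters $\mu$ of $F^\times$ with $\mu^2=1$,
and put
\[
w_\pi(y)=\frac{\epsilon(\pi)}2\sum_{\mu\in X}\mu(y)\,\epsilon(\pi\otimes\mu)
\qquad(y\in F^\times).
\]

\begin{thm}\label{localthm}
Let $R$ be any order in $B$, and put $c=c(\pi)$.

{\rm(i)} If $c\ge2$, then
\begin{equation}\label{formula}
m_R(\pi)=\frac{q^{\,n-c}}{u(R)}
\int_{\{x\in L;\ v(\nrd x)=-c\}}w_\pi(\nrd x)\,dx.
\end{equation}

{\rm(ii)} Assume $c\le1$. If $B$ is a division algebra, then $m_R(\pi)=c$. If
$B$ is split, then $m_R(\pi)=r(R)-c$, where
\[
r(R)=\begin{cases}
n+1&\text{if $R$ is an Eichler order},\\
1&\text{if }R/\rad R=\kappa_2,\\
\displaystyle\lim_{k\to\infty}q^k\vol\{x\in L;\ Q(x)\in\pp^k\}
&\text{if }R/\rad R=\kappa.
\end{cases}
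\]
\end{thm}

The integral in \eqref{formula} is zero if $c>n$. Otherwise it is a finite
sum, since its domain and integrand depend only on $x$ modulo
$4\varpi^{n-c+1}L$.

An unramified twist does not change the $R^\times$-fixed vectors, and every
unramified character is the square of an unramified character. So the theorem
also gives $m_R(\pi)$ whenever the central character is unramified. If it is
ramified, then $m_R(\pi)=0$, because $\oo^\times\subset R^\times$.

For odd $p$, the formula can be written in closed form. We diagonalize
\[
Q\cong b_1\varpi^{a_1}x_1^2+b_2\varpi^{a_2}x_2^2+b_3\varpi^{a_3}x_3^2,
\qquad b_i\in\oo^\times,\quad0\le a_1\le a_2\le a_3.
\]
Let $\lambda$ be the ramified quadratic character with $\lambda(\varpi)=1$.
For $k\ge1$, we put
\begin{gather*}
S_k=\{i;\ a_i<k,\ k-a_i\text{ is odd}\},\qquad s_k=\#S_k,\\
d_k=k-\frac12\sum_{a_i<k}(k-a_i),\qquad
e_k=\lambda(-1)^{\lfloor s_k/2\rfloor}\prod_{i\in S_k}\lambda(b_i).
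\end{gather*}
For $c(\pi)\ge2$, we put $\sigma(\pi)=0$ if $\pi$ is a twist of the Steinberg
representation, and $\sigma(\pi)=\epsilon(\pi)\epsilon(\pi\otimes\lambda)$
otherwise.

\begin{thm}\label{oddthm}
Assume that $p$ is odd and $2\le c(\pi)\le n$, and put $t=n-c(\pi)$. Then
\[
m_R(\pi)=\frac{1-q^{-1}}{u(R)}\Biggl(1+(1-q^{-1})
\sum_{\substack{1\le k\le t\\ s_k\text{ even}}}e_kq^{d_k}
+\theta\,e_{t+1}q^{d_{t+1}}\Biggr),
\]
where $\theta=-q^{-1}$ if $s_{t+1}$ is even, and $\theta=\sigma(\pi)q^{-1/2}$
if $s_{t+1}$ is odd. Moreover, $m_R(\pi)>0$ if and only if $Q$ represents an
element $y$ with $v(y)=t$ and $\lambda(y)\ne-\sigma(\pi)$.

For odd $p$, the limit in Theorem \ref{localthm} {\rm(ii)} is equal to
\[
1+(1-q^{-1})\sum_{\substack{k\ge1\\ s_k\text{ even}}}e_kq^{d_k}.
\]
\end{thm}

Next we state the global results. Let $D$ be a totally definite quaternion
algebra over a totally real field $\mathbf F$, and $\cO$ any order in $D$ over
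the integers of $\mathbf F$, of reduced discriminant $\mathfrak N$. For a
weight $k=(k_\tau)_{\tau\mid\infty}$ with even $k_\tau\ge2$, let $W_k$ be the
representation
$\bigotimes_\tau(\operatorname{Sym}^{k_\tau-2}\otimes\nrd^{1-k_\tau/2})$ of
$D^\times$. The Brandt module is
\[
\mathcal M_k(\cO)=\{\varphi:\widehat D^\times\to W_k;\
\varphi(\gamma gu)=\gamma\varphi(g)\text{ for }\gamma\in D^\times,\
u\in\widehat\cO^\times\},
\]
where the hat denotes finite adeles. Let $\mathcal E_k(\cO)$ be the subspace
of functions which factor through the reduced norm. It is zero unless all
$k_\tau=2$. Let $\mathcal S_k(\cO)$ be its orthogonal complement.

We denote by $\mathcal A_k$ the set of cuspidal automorphic representations
$\pi$ of $GL_2$ over $\mathbf F$ with unramified central character such that
each $\pi_\tau$ is the discrete series of $PGL_2(\R)$ of weight $k_\tau$. For
$\mathbf F=\Q$, these correspond to the newforms of weight $k$ with trivial
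character.

\begin{thm}\label{globalthm}
As a module for the Hecke operators prime to $\mathfrak N$, the space
$\mathcal S_k(\cO)$ is the direct sum of the eigensystems of the
$\pi\in\mathcal A_k$ whose conductor divides $\mathfrak N$, each with
multiplicity
\[
m_\cO(\pi)=\prod_{\pp\mid\mathfrak N}m_{\cO_\pp}(\pi_\pp).
\]
The factors are given by Theorems \ref{localthm} and \ref{oddthm}.
\end{thm}

For $\mathbf F=\Q$, let $B_k(\nu)$ be the Brandt matrices of weight $k$,
formed with the locally principal ideals of $\cO$. By the theta series of
$\cO$ we mean the entries of $\sum_{\nu\ge0}B_k(\nu)e^{2\pi i\nu z}$.

\begin{cor}\label{basis}
Let $\cO$ be any order of reduced discriminant $N$ in a definite quaternion
algebra over $\Q$. Let $f\in S_k(\Gamma_0(N))$ be a newform of level $N$, and
$\pi$ its automorphic representation. Then $f$ is a linear combination of the
theta series of $\cO$ if and only if $m_\cO(\pi)>0$.

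If $N$ is odd, this holds if and only if $\cO$ is Gorenstein and
$\sigma(\pi_p)\lambda(b_1)\ne-1$ at every prime $p$ for which the ternary form
of $\cO_p$ has $a_2>0$.
\end{cor}

\section{Proof of Theorem \ref{globalthm} and Corollary \ref{basis}}
\label{global}

These are short deductions from the local results, so we give them first.

The space $\mathcal M_k(\cO)$ is the sum of the $\widehat\cO^\times$-fixed
vectors in the finite parts of the automorphic representations of $D^\times$
of infinity type $W_k$. The one dimensional representations give
$\mathcal E_k(\cO)$. By the Jacquet--Langlands correspondence (\cite{JL}
\S\S14--16), the others occur with multiplicity one, and they are the
transfers of those $\pi\in\mathcal A_k$ which are discrete series at the
primes ramified in $D$. So $\pi$ contributes a space of dimension
$\prod_\pp m_{\cO_\pp}(\pi_\pp)$. For $\pp\nmid\mathfrak N$, the factor is $1$
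if $\pi_\pp$ is unramified and $0$ otherwise. By Theorem \ref{localthm}, the
product vanishes unless the conductor of $\pi$ divides $\mathfrak N$. This
proves Theorem \ref{globalthm}.

Now let $\mathbf F=\Q$ and put $\vartheta(z)=\sum B_k(\nu)e^{2\pi i\nu z}$.
Its entries are theta series with harmonic coefficients of lattices locally
similar to $(\cO,\nrd)$. These have determinant $N^2$ and level dividing $N$,
so the entries belong to $M_k(\Gamma_0(N))$. For a prime $\ell\nmid N$, the
relation
\[
B_k(\ell)B_k(\nu)=B_k(\ell\nu)+\ell^{k-1}B_k(\nu/\ell)
\]
gives $T_\ell\vartheta=B_k(\ell)\vartheta$. Since $B_k(1)$ is the identity,
the eigensystems in the span of the theta series are exactly those in
$\mathcal M_k(\cO)$. For a newform $f$ of level $N$, the corresponding
eigenspace in $M_k(\Gamma_0(N))$ is spanned by $f$. This proves the first
assertion of Corollary \ref{basis}.

For the second, note that $c(\pi_p)=n$ at each $p\mid N$. If $n=1$, the local
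factor is $1$ by Theorem \ref{localthm} (ii). If $n\ge2$, Theorem \ref{oddthm}
with $t=0$ gives
\[
m_{\cO_p}(\pi_p)=\begin{cases}
1&\text{if }a_1=a_2=0,\\
1+\sigma(\pi_p)\lambda(b_1)&\text{if }a_1=0<a_2,\\
0&\text{if }a_1>0.
\end{cases}
\]
In the first case we used $u(\cO_p)=(1-p^{-1})(1-\lambda(-b_1b_2)p^{-1})$, and
in the second $u(\cO_p)=1-p^{-1}$. This proves the corollary.

\section{Proof of Theorem \ref{localthm}}\label{local}

\subsection{Known results}
Assume $\pi^B\ne0$. We denote by $\Theta$ its character, which is a locally
constant function on the regular semisimple elements of $B^\times$. We use the
following three results. They hold in every residue characteristic.

(A) \emph{The functional equation} (\cite{GJ} Theorem 3.3, \cite{JL}
\S\S13--14). Let $dg$ be the additive Haar measure on $B$ which is self-dual
for $\psi(\trd(xy))$. For $\Phi\in C_c^\infty(B)$ and a matrix coefficient $f$
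of $\pi^B$, put $f^\vee(g)=f(g^{-1})$ and
\begin{align*}
\widehat\Phi(x)&=\int_B\Phi(g)\psi(\trd(xg))\,dg,\\
Z(\Phi,f,s)&=\int_{B^\times}\Phi(g)f(g)|\nrd g|^{s-3/2}\,dg.
\end{align*}
If $L(s,\pi)=1$, then $Z(\Phi,f,s)$ is a Laurent polynomial in $q^{-s}$, and
\[
Z(\widehat\Phi,f^\vee,1-s)=\epsilon(B)\,\epsilon(s,\pi,\psi)\,Z(\Phi,f,s).
\]
Since the central character is trivial, $L(s,\pi)=1$ holds exactly when
$c(\pi)\ge2$.

(B) \emph{Vectors fixed by a torus} (Tunnell \cite{Tunnell}, Saito
\cite{Saito}). Let $K\subset B$ be a quadratic field and $\eta\in X$ the
character of $K/F$. The space $(\pi^B)^{K^\times}$ has dimension $1$ if
\[
\epsilon(\pi)\,\epsilon(\pi\otimes\eta)=\eta(-1)\,\epsilon(B),
\]
and it is zero otherwise.

(C) \emph{The action of the normalizer} (Prasad \cite{Prasad} Theorem 4). If
the space in (B) is not zero, an element of $B^\times$ which normalizes $K$ and
does not lie in $K$ acts on it by $\epsilon(B)\epsilon(\pi)$.

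\subsection{Traces of involutions}
An element $x\in B^\times$ of trace zero is regular semisimple and satisfies
$x^2=-\nrd x$, so it acts on $\pi^B$ as an involution.

\begin{prop}\label{involution}
If $x\in B^\times$ and $\trd x=0$, then
\[
\Theta(x)=\epsilon(B)\,\epsilon(\pi)\,w_\pi(\nrd x).
\]
\end{prop}

\begin{proof}
As $y$ runs over the invertible elements with $xy=-yx$, the square $y^2$ runs
over a coset of the group of norms from $F[x]^\times$. This group has index at
most $2$ in $F^\times$, while $F^{\times2}$ has index at least $4$. So we can
choose $y$ such that $K=F[y]$ is a field. Let $\eta$ be its character. Then
$x$ normalizes $K$ and induces the conjugation on it. Since $B$ is the
quaternion algebra $(y^2,x^2)$, we have
\begin{equation}\label{symbol}
\eta(-\nrd x)=\epsilon(B).
\end{equation}

The group generated by $K^\times$ and $x$ is compact modulo $F^\times$. So it
normalizes arbitrarily small compact open subgroups $U$ of
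$B^\times/F^\times$. For small $U$, the character is constant on $xU$, and
$\Theta(x)$ is the trace of $x$ on the finite dimensional space $(\pi^B)^U$.

Decompose this space by the characters $\chi$ of $K^\times/F^\times$. The
element $x$ maps the $\chi$-eigenspace to the eigenspace of the conjugate
character. So only the self-conjugate $\chi$ contribute to the trace. By
Hilbert's Theorem 90, these are the $\mu\circ N_{K/F}$ with $\mu\in X$, and
each arises from two characters $\mu$ and $\mu\eta$.

The eigenspace of $\mu\circ N_{K/F}$ in $\pi^B$ is the space of
$K^\times$-fixed vectors in $(\pi\otimes\mu)^B$. By (B), its dimension is
\[
\tfrac12\bigl(1+\eta(-1)\epsilon(B)\epsilon(\pi\otimes\mu)
\epsilon(\pi\otimes\mu\eta)\bigr).
\]
By (C), $x$ acts on it by $\mu(\nrd x)\epsilon(B)\epsilon(\pi\otimes\mu)$. All
these eigenspaces lie in $(\pi^B)^U$ if $U$ is small enough. Hence
\[
\Theta(x)=\frac{\epsilon(B)}4\sum_{\mu\in X}\mu(\nrd x)\epsilon(\pi\otimes\mu)
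+\frac{\eta(-1)}4\sum_{\mu\in X}\mu(\nrd x)\epsilon(\pi\otimes\mu\eta).
\]
Replace $\mu$ by $\mu\eta$ in the second sum. By \eqref{symbol}, the two terms
are equal, and the assertion follows.
\end{proof}

\subsection{The case $c\ge2$}
The main step is the following proposition. We put
$L(c)=\{x\in L;\ v(\nrd x)=-c\}$.

\begin{prop}\label{key}
Assume $\pi^B\ne0$ and $c=c(\pi)\ge2$. For any order $R$, we have
\[
\vol(R^\times)\,m_R(\pi)=\epsilon(B)\,\epsilon(\pi)\,q^{-c}
\int_{L(c)}\Theta(x)\,dx,
\]
where $\vol(R^\times)$ is taken for the self-dual measure $dg$.
\end{prop}

\begin{proof}
Put $T=q^{1/2-s}$. Then $Z(\Phi,f,s)=\sum_kZ_k(\Phi,f)T^k$, where
\[
Z_k(\Phi,f)=q^k\int_{v(\nrd g)=k}\Phi(g)f(g)\,dg.
\]
The functional equation (A) reads
\[
\sum_kZ_k(\widehat\Phi,f^\vee)T^{-k}
=\epsilon(B)\epsilon(\pi)\sum_kZ_k(\Phi,f)T^{k+c}.
\]
We compare the coefficients of $T^c$. Since $f$ is an arbitrary matrix
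coefficient, we obtain an equality of operators
\begin{multline}\label{operators}
q^{-c}\int_{v(\nrd g)=-c}\widehat\Phi(g)\,\pi^B(g^{-1})\,dg\\
=\epsilon(B)\epsilon(\pi)\int_{v(\nrd g)=0}\Phi(g)\,\pi^B(g)\,dg.
\end{multline}
On each side, $\pi^B$ is integrated against a locally constant function with
compact support in $B^\times$. So both operators have finite rank, and we may
take their traces.

For $h\ge0$, let $\Phi$ be the characteristic function of the lattice
$M_h=R+\pp^{-h}$, where $\pp^{-h}\subset F$. Suppose that $g=r+a$ with
$r\in R$, $a\in F$ and $\nrd g\in\oo$. The equation
\[
a^2+a\trd r+\nrd r-\nrd g=0
\]
shows that $a\in\oo$, and so $g\in R$. Hence the elements of $M_h$ of unit norm
are exactly those of $R^\times$. Thus, for every $h$, the trace of the right
hand side of \eqref{operators} is
\[
\epsilon(B)\,\epsilon(\pi)\,\vol(R^\times)\,m_R(\pi).
\]

The function $\widehat\Phi$ is $\vol(M_h)$ times the characteristic function
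of the dual lattice $M_h^\#$, and $\vol(M_h)\vol(M_h^\#)=1$. So
$\widehat\Phi(g)\,dg$ is the Haar measure of volume $1$ on $M_h^\#$. Since $1$
is a primitive vector of $R$, there is $z\in R^\#$ with $\trd z=1$, and
\[
M_h^\#=\{x\in R^\#;\ \trd x\in\pp^h\}=L\oplus\pp^hz.
\]
The set $L(c)$ is compact and consists of regular semisimple elements. So for
large $h$, the elements $g\in M_h^\#$ with $v(\nrd g)=-c$ are the $x+az$ with
$x\in L(c)$ and $a\in\pp^h$, and for these we have
\[
\Theta((x+az)^{-1})=\Theta(x^{-1})=\Theta(x).
\]
The last equality holds because $x^{-1}\in F^\times x$. Hence the trace of the
left hand side of \eqref{operators} is $q^{-c}\int_{L(c)}\Theta(x)\,dx$.
\end{proof}

We have $\vol(R)=[R^\#:R]^{-1/2}=q^{-n}$, so $\vol(R^\times)=u(R)q^{-n}$.
Therefore Propositions \ref{involution} and \ref{key} give \eqref{formula}
when $\pi^B\ne0$.

If $\pi^B=0$, then $B$ is a division algebra and $\pi$ is a principal series.
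In this case $\epsilon(\pi\otimes\mu)=\mu(-1)\epsilon(\pi)$. For $x\in L(c)$,
we get $2w_\pi(\nrd x)=\sum_\mu\mu(x^2)=0$, since $x^2$ is not a square in
$F$. So both sides of \eqref{formula} vanish. This proves (i).

\subsection{The case $c\le1$}
Here $\pi$ is an unramified principal series if $c=0$, and an unramified twist
of the Steinberg representation if $c=1$. If $B$ is a division algebra, then
$\pi^B$ is $0$ or an unramified character, respectively. So $m_R(\pi)=c$.

Let $B=M_2(F)$. After conjugation, we may assume $R\subset M_2(\oo)$. The
restriction of $\pi$ to $GL_2(\oo)$ is the space of locally constant functions
on $\PP^1(F)$ if $c=0$, and its quotient by the constants if $c=1$. So it
suffices to show that $r(R)$ is the number of orbits of $R^\times$ on
$\PP^1(F)$.

For an Eichler order, this number is $n+1$, as is well known. If
$R/\rad R=\kappa_2$, then $R$ contains the ring of integers of an unramified
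quadratic field, whose units act transitively.

Assume now that $R/\rad R=\kappa$. Let $d\ell$ be the $GL_2(\oo)$-invariant
measure on $\PP^1(F)$ which gives the affine chart $\oo$ the volume $1$. For a
line $\ell$, let $x_\ell\in M_2(\oo)$ be a primitive nilpotent matrix with
kernel $\ell$. Define $k(\ell)\ge0$ by
\[
L\cap Fx_\ell=\pp^{-k(\ell)}x_\ell.
\]
We claim that the orbit $R^\times\ell$ has volume $q^{-k(\ell)}$.

The image of $R$ in $M_2(\kappa)$ stabilizes a line. Choose a basis
$f_1,f_2$ of $\oo^2$ such that $\ell=Ff_2$ and one of $f_1$, $f_2$ spans this
line modulo $\pp$. In this basis, every
$g=\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)
\in R$ is triangular modulo $\pp$, with $\alpha\equiv\delta$. We may take
$x_\ell=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. Then
$\trd(gx_\ell)=\beta$, so the entries $\beta$ of the elements of $R$ form the
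ideal $\pp^{k(\ell)}$. If $g\in R^\times$, then $\delta$ is a unit and $g\ell$
has the coordinate $\beta/\delta\in\pp^{k(\ell)}$. Conversely, for any
$g\in R$, the element $1+g-\delta$ is in $R^\times$ and maps $\ell$ to the
point with coordinate $\beta$. This proves the claim. So the number of orbits
is
\begin{equation}\label{orbits}
\int_{\PP^1(F)}q^{k(\ell)}\,d\ell.
\end{equation}

On the matrices
$\left(\begin{smallmatrix}\alpha&\beta\\\gamma&-\alpha\end{smallmatrix}\right)$
of trace zero, use the measure $d\alpha\,d\beta\,d\gamma$ with $\vol(\oo)=1$.
The volume of $L$ for this measure is $[R^\#:M_2(\oo)]=q^n$. The Gelfand--Leray
measure of $\nrd$ on the nilpotent cone is $d\alpha\,d\gamma/|\gamma|$. In the
coordinates
$s\left(\begin{smallmatrix}y&-y^2\\1&-y\end{smallmatrix}\right)$, it is
$ds\,dy$, and the other chart is obtained by conjugation. Hence \eqref{orbits}
is the Gelfand--Leray volume $V$ of the nonzero nilpotent elements of $L$.

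Put $V_k=q^k\vol\{x\in L;\ Q(x)\in\pp^k\}$, where $L$ again has volume $1$.
Define $V_k^*$ in the same way for $x\in L\setminus\varpi L$. Since
$Q=\varpi^n\nrd$ is a submersion away from $0$, for large $k$ the number
$V_k^*$ equals the Gelfand--Leray volume of the nilpotent elements in
$L\setminus\varpi L$. This is $(1-q^{-1})V$. We also have
$V_k=V_k^*+q^{-1}V_{k-2}$ for $k\ge2$. So $V_k$ tends to $V$, and the proof of
Theorem \ref{localthm} is complete.

\section{The case of odd $p$}\label{odd}

In this section we prove Theorem \ref{oddthm}. Let $\mu_0$ be the unramified
quadratic character. For any $p$, we have
$\epsilon(\pi\otimes\mu_0)=(-1)^{c(\pi)}\epsilon(\pi)$. So if $v(y)=-c(\pi)$,
the terms $\mu$ and $\mu\mu_0$ in $w_\pi(y)$ are equal when
$c(\pi\otimes\mu)\equiv c(\pi)\bmod2$, and they cancel otherwise. Thus
\begin{equation}\label{parity}
w_\pi(y)=\epsilon(\pi)
\sum_{\substack{\mu\in X/\langle\mu_0\rangle\\
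c(\pi\otimes\mu)\equiv c(\pi)\bmod2}}\mu(y)\,\epsilon(\pi\otimes\mu).
\end{equation}

Now let $p$ be odd and $c(\pi)\ge2$. Then $X/\langle\mu_0\rangle$ is
represented by $1$ and $\lambda$. The conductor exponent of a principal series
with trivial central character is even, and that of a supercuspidal
representation is unchanged by a tame twist. If $\pi$ is a twist of the
Steinberg representation, then $c(\pi)=2$ and $c(\pi\otimes\lambda)=1$. So in
all cases \eqref{parity} gives $w_\pi(y)=1+\sigma(\pi)\lambda(y)$, and
\begin{equation}\label{oddintegral}
m_R(\pi)=\frac{q^t}{u(R)}\int_{v(Q(x))=t}
\bigl(1+\sigma(\pi)\lambda(Q(x))\bigr)\,dx.
\end{equation}
The integrand is nonnegative and locally constant on an open set. This proves
the criterion for $m_R(\pi)>0$.

We evaluate \eqref{oddintegral} by Gauss sums, as is usual for local densities
(cf.\ \cite{Yang}). Put
\[
\gamma=q^{-1/2}\sum_{a\in\kappa^\times}\lambda(a)\psi(a/\varpi),\qquad
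G(z)=\int_L\psi(zQ(x))\,dx.
\]
Then $\gamma^2=\lambda(-1)$. For $v(z)=-k<0$, the one variable Gauss sums give
\[
G(z)=q^{d_k-k}\prod_{i\in S_k}\gamma\,\lambda(zb_i).
\]
Sum over the $(1-q^{-1})q^k$ classes $z\in F/\oo$ with $v(z)=-k$, and put
$A_k=\sum_zG(z)$ and $A_k'=\gamma^{-1}\sum_z\lambda(z)G(z)$. Then
\begin{equation}\label{gauss}
(A_k,A_k')=\begin{cases}
\bigl((1-q^{-1})e_kq^{d_k},\ 0\bigr)&\text{if $s_k$ is even},\\
\bigl(0,\ (1-q^{-1})e_kq^{d_k}\bigr)&\text{if $s_k$ is odd}.
\end{cases}
\end{equation}
By orthogonality of characters, for every $j\ge0$ we have
\[
q^j\vol\{x\in L;\ Q(x)\in\pp^j\}=1+\sum_{k=1}^jA_k.
\]
Letting $j\to\infty$, we obtain the last assertion of the theorem. Taking
$j=t$ and $j=t+1$, we obtain
\begin{equation}\label{first}
q^t\int_{v(Q(x))=t}dx=(1-q^{-1})\Bigl(1+\sum_{k=1}^tA_k\Bigr)-q^{-1}A_{t+1}.
\end{equation}
For $y\in\oo$, the sum of $\lambda(z)\psi(zy)$ over the classes with
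$v(z)=-t-1$ is $q^{t+1/2}\gamma\lambda(y)$ if $v(y)=t$, and $0$ otherwise.
Hence
\begin{equation}\label{second}
q^t\int_{v(Q(x))=t}\lambda(Q(x))\,dx=q^{-1/2}A_{t+1}'.
\end{equation}
Substituting \eqref{gauss}, \eqref{first} and \eqref{second} in
\eqref{oddintegral}, we obtain Theorem \ref{oddthm}.

\section{Numerical Examples}\label{examples}

\subsection{Eichler orders}
Let $R$ be an Eichler order of level $\pp^n$, with $p$ arbitrary, and let
$2\le c\le n$. Up to sign, $Q=yz+\varpi^nx^2$. The set where $v(Q)=t=n-c$ has
volume $(t+1)(1-q^{-1})^2q^{-t}$, and on it $Q$ is uniformly distributed in
$\varpi^t\oo^\times$. So only $\mu=1$ in \eqref{parity} contributes, and
$m_R(\pi)=n-c+1$. This is Casselman's formula.

In the next two examples, we take $\mathbf F=\Q$ and $k=2$. Then
$\dim\mathcal M_2(\cO)$ is the class number of $\cO$, and
$\dim\mathcal E_2(\cO)=[\widehat\Z^\times:\nrd\widehat\cO^\times]$. In both
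examples, every order locally isomorphic to $\cO$ has unit group $\{\pm1\}$.
So the class number can be found independently by the mass formula.

\subsection{A non-Gorenstein order at $p=2$}
In the algebra $(-1,-1)$, take $\cO=\Z+4\Z i+4\Z j+4\Z ij$. At $2$ we have
$n=8$ and $u(R)=1/2$. The reduced norm on $L$ is $S/64$, where
$S=x^2+y^2+z^2$. So no newform of level $128$ or $256$ occurs, and it remains
to consider the unique newforms $f_{32}$ and $f_{64}$ of levels $32$ and $64$.

Both have Atkin--Lehner sign $-1$. Twisting by $\chi_{-4}$ fixes each of them,
and twisting by $\chi_{\pm8}$ interchanges them. By \eqref{parity}, for both
forms $w_\pi(2^{-c}b)$ is $2$ if $b\equiv1\bmod4$ and $0$ if
$b\equiv3\bmod4$. Hence
\begin{align*}
m_\cO(f_{32})&=2^3\cdot2\cdot2\cdot\vol\{S\equiv2\bmod8\}
=32\cdot\tfrac3{16}=6,\\
m_\cO(f_{64})&=2^2\cdot2\cdot2\cdot\vol\{S\equiv1\bmod4\}
=16\cdot\tfrac38=6.
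\end{align*}
Since $\nrd(\cO_2^\times)=1+8\Z_2$, we have $\dim\mathcal E_2(\cO)=4$. The
total dimension is $16$. On the other hand, $\widehat\cO^\times$ has index
$192$ in the adelic unit group of a maximal order, and the mass formula gives
the class number $192/12=16$.

\subsection{A Gorenstein non-Bass order at $p=3$}
In the algebra $(-1,-3)$, put $\omega=(1+j)/2$ and
$\cO=\Z+3\Z i+3\Z\omega+9\Z i\omega$. The reduced discriminant is $3^5$, and
$Q=x_1^2+9x_2^2+27x_3^2$ at $3$. The data of Theorem \ref{oddthm} and the
resulting multiplicities are as follows.
\[
\begin{array}{c|ccc}
k&1&2&3\\\hline
s_k&1&0&2\\
d_k&1/2&1&1\\
e_k&1&1&-1
\end{array}
\qquad\qquad
\begin{array}{c|ccc}
\text{level}&27&81&243\\\hline
\text{number of newforms}&1&2&12\\
\text{multiplicity}&4&0&1+\sigma(\pi_3)
\end{array}
\]
The mass formula gives the class number $108/6=18$, and
$\dim\mathcal E_2(\cO)=2$. So exactly six of the twelve newforms of level
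$243$ occur, each twice. By Corollary \ref{basis}, a newform of level $243$ is
a linear combination of the theta series of $\cO$ if and only if its
Atkin--Lehner sign is unchanged by the twist by $\chi_{-3}$.

\end{document}
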